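\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\title{A coupling proof of the log-Sobolev inequality\\ for the sinh-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abdelghani, Bauerschmidt, Bodineau and Dagallier that the massless
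sinh-Gordon model satisfies a log-Sobolev inequality whose constant is independent of the lattice spacing and the volume.
The proof also extends the theorem from $b^2<1/2$ to the whole subcritical range $b^2<1$.

We show that two copies of the Langevin dynamics with the same noise contract in mean square.
The tools are the comparison principle, Gaussian concentration, a second moment estimate, and the inequality $e^u\geq 1+u$.
Neither correlation inequalities nor the renormalisation group are needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the uniform log-Sobolev inequality for the two-dimensional sinh-Gordon model,
obtained for $b^2\in(0,1/2)$ by Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD}.
Section~\ref{sec:LSI} and the appendix contain a complete new proof of their theorem.
The restriction on $b$ enters this proof only through one second moment of a Gaussian multiplicative chaos.
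Section~\ref{sec:L1} truncates that second moment and thereby reaches all $b^2\in(0,1)$.
This range was anticipated in \cite{ABBD}, and is known for the hierarchical model \cite{ABHZ}.

The action of the model is convex, but the counterterm makes the lower bound on its Hessian vanish in the continuum limit.
In \cite{ABBD} convexity is recovered along the Polchinski flow, by the method of \cite{BB,BD}.
This calls for a covariance bound in every external field.
The bound is reduced to zero field by an extension of the Ding--Song--Sun inequality \cite{DSS} to continuous spins,
whose known proofs \cite{ABBD-DSS,Ho} combine a parabolic maximum principle with a double induction.
The zero field case is then treated using the Brydges--Fr\"ohlich--Sokal inequality \cite{BFS},
the Griffiths inequalities and the Schwinger--Dyson equation.
A general log-Sobolev inequality for subgaussian log-concave measures has also been announced \cite{OAI}.
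None of these results is used here.

We work with the Langevin dynamics, in which no external field appears.
The difference of two solutions with the same noise is transported by a random walk killed at rate proportional to the $\cosh$ of the field.
It suffices to show that this walk is killed with positive probability, whatever the initial data.
Any two solutions lie above a third one started from a very negative constant.
This lower barrier is translation invariant in law, so its mean is a single number at each time.
One application of $e^u\geq 1+u$ shows that the mean reaches a level independent of the starting constant.
A second application shows that the exponential of the barrier then kills the walk.

Several ingredients have precedents.
The killed walk is a form of the Helffer--Sj\"ostrand representation \cite{HS}.
Together with the coupling, it is used in \cite[Appendix~B]{ABBD}, following \cite{Funaki,GHR}, to bound the speed of propagation;
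there only the sign of the killing rate matters.
Comparison with extremal initial data is classical for attractive spin systems \cite{Holley}.
Subtracting the free solution is the method of Da Prato and Debussche \cite{DPD}, applied to exponential interactions in \cite{Garban}.
Bounds independent of the initial data (``coming down from infinity'') are familiar from the $\varphi^4$ dynamics \cite{MW},
and Kunick and Tsatsoulis \cite{KT} combined them with the linearised equation to obtain a spectral gap.
The passage from contraction to the log-Sobolev inequality follows known lines \cite{OV,DGW,CG},
and the truncation in Section~\ref{sec:L1} is Berestycki's \cite{Ber}.
The contribution of this paper is the estimate on the barrier in Sections~\ref{sec:down} and~\ref{sec:contraction}.

\section{Log-Sobolev inequality from contraction of the dynamics}
\label{sec:LSI}

\subsection{Statement of the inequality}

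Let $\Lambda_\epsilon$ be the two-dimensional discrete torus with mesh $\epsilon>0$ and side length $L\in\epsilon\mathbb{N}$.
Write $(f,f')=\epsilon^2\sum_x f(x)f'(x)$ for the inner product of $L^2(\Lambda_\epsilon)$,
$\Delta_\epsilon f(x)=\epsilon^{-2}\sum_{y\sim x}[f(y)-f(x)]$ for the Laplacian,
and $\nabla^\epsilon=(\epsilon^{-2}\partial_{\varphi(x)})_x$ for the gradient.
Given $b,\mu>0$, the sinh-Gordon measure is
\begin{equation}\label{e:nu}
\nu(d\varphi)\propto\exp\bigg[\frac1{4\pi}(\varphi,\Delta_\epsilon\varphi)
-\frac{\mu\epsilon^{2b^2}}{4b^2}\,\epsilon^2\sum_{x\in\Lambda_\epsilon}\cosh(2b\varphi(x))\bigg]\,d\varphi .
\end{equation}
Throughout, the constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $b$.

\begin{theorem}\label{thm:lsi}
Let $b^2\in(0,1)$ and $\mu>0$. There is $\gamma=\gamma(b,\mu)$ with $1/\gamma\lesssim\mu^{-1/(1+b^2)}$ such that,
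for all $\epsilon$ and $L$ and all smooth $F:\R^{\Lambda_\epsilon}\to\R_+$,
\begin{equation}
\ent_\nu(F)\leq\frac2\gamma\,\E_\nu\Big[\|\nabla^\epsilon\sqrt F\|^2_{L^2(\Lambda_\epsilon)}\Big],
\end{equation}
where $\ent_\nu(F)=\E_\nu[F\log F]-\E_\nu[F]\log\E_\nu[F]$.
\end{theorem}

This contains \cite[Theorem~2.1]{ABBD}, which gives $1/\gamma\lesssim1+\mu^{-1/(1+b^2)}$ for $b^2<1/2$ and $L\geq1$.

\subsection{Proof of the inequality}
\label{sec:proof}

We pass to the unit lattice. Set
\begin{equation}
N=L/\epsilon,\qquad \Lambda=(\Z/N\Z)^2,\qquad A=-\frac1{2\pi}\Delta_1,\qquad g=\mu\epsilon^{2+2b^2}.
\end{equation}
Then $\nu\propto e^{-S}$ with $S(\varphi)=\frac12\varphi\cdot A\varphi+\frac g{4b^2}\sum_x\cosh(2b\varphi(x))$.
Let $\nabla$ and $\|\cdot\|$ be the Euclidean gradient and norm on $\R^\Lambda$.
Since $\|\nabla^\epsilon f\|^2_{L^2(\Lambda_\epsilon)}=\epsilon^{-2}\|\nabla f\|^2$, the theorem states that
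\begin{equation}\label{e:goal}
\ent_\nu(F)\lesssim g^{-1/(1+b^2)}\,\E_\nu\big[\|\nabla\sqrt F\|^2\big]\qquad\text{for all $g>0$ and $N\geq1$.}
\end{equation}
For $g\geq1$ this follows from $\operatorname{Hess}S\geq g$ and the Bakry--\'Emery criterion \cite{BGL}.
From now on $g<1$.

Let $P_t$ be the semigroup of the Langevin dynamics $d\varphi=-\nabla S(\varphi)\,dt+\sqrt2\,dW$,
where the $W(x)$, $x\in\Lambda$, are independent standard Brownian motions. The field $\phi=2b\varphi$ solves
\begin{equation}\label{e:SDE}
d\phi=-(A\phi+g\sinh\phi)\,dt+\sqrt8\,b\,dW .
\end{equation}
Define
\begin{equation}\label{e:scales}
\ell(t)=-\log(g\,t^{1+b^2}),\qquad \tau=\min\{N^2,g^{-1/(1+b^2)}\},\qquad \lambda=1+\ell(\tau)^2,\qquad T=(1+\lambda)\tau .
\end{equation}
Thus $1\leq\tau\leq N^2$ and $\ell(\tau)\geq0$.

\begin{proposition}\label{prop:contraction}
Let $b^2\in(0,1)$. Any two solutions $\phi,\phi'$ of \eqref{e:SDE} with the same noise and deterministic initial data satisfy
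\begin{equation}
\E\|\phi_T-\phi_T'\|^2\leq(1-c/\lambda)\,\|\phi_0-\phi_0'\|^2 .
\end{equation}
\end{proposition}

\begin{remark}
The main case is $N^2\geq g^{-1/(1+b^2)}$, in which $\ell(\tau)=0$ and $\lambda=1$.
The factor $\lambda$ only serves to include smaller tori, on which the constant mode has to diffuse over a distance of order $\ell(\tau)$ before it feels the potential.
\end{remark}

We first deduce the theorem. The proposition is proved in Section~\ref{sec:contraction}.

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
By approximation, assume that $F$ is positive and constant outside a compact set, and that $\E_\nu F=1$.
Let $\rho=F\nu$, $H=\ent_\nu(F)$ and $I=4\E_\nu\|\nabla\sqrt F\|^2$, and let $\cW$ be the quadratic Wasserstein distance for $\|\cdot\|$.
We use two inequalities of Otto and Villani, valid whenever $S$ is smooth and convex:
\begin{equation}\label{e:OV}
H\leq\cW(\rho,\nu)\sqrt I,\qquad \cW(\rho,\rho P_T)\leq\sqrt{TH}.
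\end{equation}
The first is the HWI inequality \cite[Theorem~3]{OV}.
The second follows by Cauchy--Schwarz from \cite[Lemma~2]{OV}, which bounds the $\cW$-speed of $t\mapsto\rho P_t$
by the square root of the entropy dissipation; see also \cite[Section~3.4]{BGG}.

Couple $\rho$ and $\nu$ optimally and run both with the same noise.
Since $\nu$ is invariant, Proposition~\ref{prop:contraction} gives $\cW(\rho P_T,\nu)\leq(1-\frac c{2\lambda})\cW(\rho,\nu)$.
By the triangle inequality and the second bound in \eqref{e:OV}, therefore $\cW(\rho,\nu)\lesssim\lambda\sqrt{TH}$.
The first bound in \eqref{e:OV} now yields $H\lesssim\lambda^2T\,I$. Finally,
\begin{equation}
\lambda^2T\lesssim(1+\ell(\tau)^2)^3\,\tau\lesssim e^{\ell(\tau)/(1+b^2)}\,\tau=g^{-1/(1+b^2)},
\end{equation}
which proves \eqref{e:goal}.
\end{proof}

\subsection{Killed random walk and Gaussian bounds}
\label{sec:prelim}

Let $B$ be the random walk on $\Lambda$ with generator $-A$, independent of $W$, and let $p_t=e^{-tA}$.
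For a rate $k_r(x)\geq0$, piecewise continuous in $r$, the propagator of $\partial_tu=-(A+k)u$ is given by the Feynman--Kac formula
\begin{equation}\label{e:FK}
(Q^k_{s,t}u)(x)=\mathsf{E}_x\bigg[u(B_{t-s})\exp\bigg(-\int_s^tk_r(B_{t-r})\,dr\bigg)\bigg].
\end{equation}
Its entries are nonnegative, decreasing in $k$, and at most those of $p_{t-s}$. Hence, by Duhamel's formula, for $f\geq0$,
\begin{equation}\label{e:Duhamel}
(\partial_t+A+k)u\leq f\qquad\Longrightarrow\qquad u_t\leq Q^k_{s,t}u_s+\int_s^tp_{t-r}f_r\,dr .
\end{equation}
If $k$ is random with translation invariant law, then $\E Q^k_{s,t}$ is a convolution kernel.
Its row and column sums thus have a common value $1-\kappa_{s,t}[k]$, and we call $\kappa_{s,t}[k]$ the \emph{killing probability}.

We will consider equations of the form
\begin{equation}\label{e:G}
d\phi=-(A\phi+G_t(\phi))\,dt+\sqrt8\,b\,dW,
\end{equation}
where $G_t(\phi)$ equals one of $g\sinh\phi$, $\frac g2e^\phi$ or $0$ on each of finitely many time intervals.
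Since $G_t$ is nondecreasing, the difference $D$ of two solutions with the same noise satisfies
\begin{equation}\label{e:diff}
(\partial_t+A+\tilde k)D=0,
\end{equation}
where $\tilde k\geq0$ is the difference quotient of $G_t$ between the two solutions.
In particular, the order of initial data is preserved.
The free solution started from $0$ at time $s$ is
\begin{equation}
X^s_t=\sqrt8\,b\int_s^tp_{t-r}\,dW_r,\qquad X=X^0 .
\end{equation}
Solutions of \eqref{e:G} do not explode, since $(\partial_t+A+k)(\phi-X)=-G_t(X)$ for some $k\geq0$.

By It\^o's isometry and the standard heat kernel estimate recalled in Appendix~\ref{app:heat},
\begin{equation}\label{e:sigma}
\sigma(t):=\var X_t(x)=4b^2\int_0^{2t}p_u(0,0)\,du=2b^2\log(1+t)+O(1+t/N^2).
\end{equation}
Since $p_u(x,y)\leq p_u(0,0)$, it follows that, for $0\leq s<s'\leq t\leq N^2$,
\begin{equation}\label{e:cov}
\cov(X_s(x),X_{s'}(y))=4b^2\int_{s'-s}^{s'+s}p_u(x,y)\,du\leq\sigma(t)-\sigma\Big(\frac{s'-s}2\Big)\leq2b^2\log\frac t{s'-s}+C .
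\end{equation}

\begin{lemma}\label{lem:Herbst}
If $\phi$ solves \eqref{e:G} with deterministic initial condition, then $\phi_t(x)$ is integrable and
\begin{equation}
\E e^{\phi_t(x)}\leq e^{\E\phi_t(x)+\sigma(t)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $W$ by $W+\int_0^\cdot\xi_r\,dr$ changes $\phi_t$ by $\sqrt8\,b\int_0^tQ^{\tilde k}_{r,t}\xi_r\,dr$ for some $\tilde k\geq0$.
At the site $x$, the absolute value of this change is at most
\begin{equation}
\sqrt8\,b\int_0^t\sum_yp_{t-r}(x,y)|\xi_r(y)|\,dr\leq\sigma(t)^{1/2}\bigg(\int_0^t\|\xi_r\|^2\,dr\bigg)^{1/2}.
\end{equation}
Thus $\phi_t(x)$ is a $\sigma(t)^{1/2}$-Lipschitz function of the noise.
An $a$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\E e^{f-\E f}\leq e^{a^2/2}$ \cite[Section~5.4]{BGL}.
Apply this with $W$ replaced by its piecewise linear interpolations, and pass to the limit using that $\phi_t(x)$ is continuous in the path $W$.
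\end{proof}

For a level $h\in\R$, denote the probability of being killed by the free field by
\begin{equation}
K(t,h)=\kappa_{0,t}\big[\tfrac g2e^{X+h}\big]=\E\bigg[1-\exp\bigg(-\frac g2\int_0^te^{X_r(B_{t-r})+h}\,dr\bigg)\bigg].
\end{equation}
It is increasing in $h$, and concavity of $y\mapsto1-e^{-y}$ gives
\begin{equation}\label{e:concave}
K(t,h-a)\geq e^{-a}K(t,h)\qquad(a\geq0).
\end{equation}

\begin{lemma}\label{lem:chaos}
Let $b^2\in(0,1)$. Then:
\begin{itemize}
\item[(i)] there is $\delta=\delta(b)\in(0,1)$ such that $K(t,\ell(t))\geq\delta$ for all $0<t\leq N^2$;
\item[(ii)] $K(\lambda\tau,-\ell(\tau))\geq c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix the path of the walk, and set
\begin{equation}\label{e:M}
Y_s=X_s(B_{t-s}),\qquad M=\frac2t\int_{t/2}^te^{Y_s-\sigma(s)/2}\,ds .
\end{equation}
We have $ge^{\ell(t)}=t^{-1-b^2}$, and $e^{\sigma(s)/2}\gtrsim t^{b^2}$ for $s\in[t/2,t]$ by \eqref{e:sigma}.
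Hence $\frac g2\int_0^te^{Y_s+\ell(t)}\,ds\geq cM$, and it suffices to show that
\begin{equation}\label{e:nondeg}
\Prob(M\geq c)\geq c\qquad\text{uniformly in the path.}
\end{equation}
For $b^2<1/2$ this follows from the Paley--Zygmund inequality, because $\E M=1$ and, by \eqref{e:cov},
\begin{equation}
\E M^2\lesssim\frac1{t^2}\int_0^t\!\!\int_0^t\Big(\frac t{|s-s'|}\Big)^{2b^2}ds\,ds'\lesssim1 .
\end{equation}
For $b^2\in[1/2,1)$, the bound \eqref{e:nondeg} is proved in Section~\ref{sec:L1}.

(ii) If $\ell(\tau)=0$ this is (i). Otherwise $\tau=N^2$.
Let $s=(\lambda-1)\tau=\ell(\tau)^2N^2$ and let $\beta$ be the spatial average of $X_s$. For $r\geq s$,
\begin{equation}
X_r=X^s_r+\beta+U_r,\qquad U_r=p_{r-s}(X_s-\beta),
\end{equation}
and the three terms are independent centred Gaussian processes.
The variance of $\beta$ is $8b^2s/N^2=8b^2\ell(\tau)^2$, so $\Prob(\beta\geq2\ell(\tau))\geq c$.
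On this event, the integral of $\frac g2e^{X-\ell(\tau)}$ along the walk is at least
\begin{equation}
J(U)=\frac g2\int_s^{s+\tau}\exp\big[(X^s_r+U_r)(B_{s+\tau-r})+\ell(\tau)\big]\,dr .
\end{equation}
By convexity $\max\{J(U),J(-U)\}\geq J(0)$. Since $U$ is symmetric,
$\E[1-e^{-J(U)}]\geq\frac12\E[1-e^{-J(0)}]=\frac12K(\tau,\ell(\tau))\geq\delta/2$.
\end{proof}

\subsection{Coming down from infinity}
\label{sec:down}

The next lemma says that an exponential drift pulls the mean of the field down towards any level $h$, by the fraction $K(t,h)$ of the distance.
When a process is translation invariant in law, we omit the site from its expectation.

\begin{lemma}\label{lem:tangent}
Let $\chi$ and $f\geq0$ be adapted, integrable, and translation invariant in law. Suppose that, on $[s,s+t]$,
\begin{equation}
d\chi=\big(-A\chi-\tfrac g2e^\chi+f\big)\,dr+\sqrt8\,b\,dW .
\end{equation}
Then, for every $h\in\R$,
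\begin{equation}
\E\chi_{s+t}-h\leq(1-K(t,h))\,(\E\chi_s-h)+\int_s^{s+t}\E f_r\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\chi-X^s-h$ and $k=\frac g2e^{X^s+h}$. Then $\frac g2e^\chi=ke^u\geq ku$, so $(\partial_r+A+k)u\leq f$. By \eqref{e:Duhamel},
\begin{equation}
u_{s+t}\leq Q^k_{s,s+t}(\chi_s-h)+\int_s^{s+t}p_{s+t-r}f_r\,dr .
\end{equation}
The kernel $Q^k_{s,s+t}$ depends only on the noise after time $s$, so it is independent of $\chi_s$.
Its expectation has row sums $1-K(t,h)$. Taking expectations proves the claim.
\end{proof}

\begin{proposition}\label{prop:down}
Let $\psi$ solve \eqref{e:SDE} with constant initial condition $\psi_0=-R\leq0$. Then, uniformly in $R$,
\begin{equation}
-\ell(\tau)-C\leq\E\psi_\tau\leq0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $m(t)=-\E\psi_t$. The solution started from $0$ is symmetric in law and lies above $\psi$, so $m\geq0$.
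The process $\chi=-\psi$ satisfies the assumptions of Lemma~\ref{lem:tangent}, with noise $-W$ and $f=\frac g2e^\psi$.
By Lemma~\ref{lem:Herbst} and \eqref{e:sigma},
\begin{equation}
\int_0^\tau\E f_r\,dr\leq g\tau e^{\sigma(\tau)/2}\lesssim g\tau^{1+b^2}\leq1 .
\end{equation}
Lemma~\ref{lem:tangent} with $s=0$ and $h=R$ shows that $m\leq R+C$ on $[0,\tau]$.
With $s=t\leq\tau/2$ and $h=\ell(t)$, together with Lemma~\ref{lem:chaos}(i), it gives
\begin{equation}
m(2t)-\ell(t)\leq(1-\delta)\,(m(t)-\ell(t))_++C .
\end{equation}
Since $\ell(t)-\ell(2t)=(1+b^2)\log2$, the numbers $a_n=(m(2^{-n}\tau)-\ell(2^{-n}\tau))_+$ satisfy
$a_n\leq(1-\delta)a_{n+1}+C$.
They vanish for large $n$, because $m$ is bounded and $\ell(t)\to\infty$ as $t\to0$. Hence $a_0\leq C/\delta$.
\end{proof}

\subsection{Contraction bound}
\label{sec:contraction}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
Choose $R\geq0$ with $\phi_0,\phi_0'\geq-R$, and let $\psi$ be as in Proposition~\ref{prop:down} on $[0,\tau]$.
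On $[\tau,T]$ we continue $\psi$ in two ways, both starting from $\psi_\tau$:
\begin{equation}
d\psi=-\big(A\psi+\tfrac g2e^\psi\big)\,dt+\sqrt8\,b\,dW,\qquad dZ=-AZ\,dt+\sqrt8\,b\,dW .
\end{equation}
Both continuations are solutions of equations of the form \eqref{e:G}, and are translation invariant in law. Set
\begin{equation}
k=\tfrac g2e^\psi,\qquad\kappa=\kappa_{\tau,T}[k].
\end{equation}

We first show that $1-\kappa$ bounds the contraction factor.
By order preservation $\phi\geq\psi$ on $[0,\tau]$.
This remains true on $[\tau,T]$ by \eqref{e:Duhamel}, since there $(\partial_t+A+\hat k)(\psi-\phi)=-\frac g2e^{-\phi}\leq0$ for some $\hat k\geq0$.
The same holds for $\phi'$.
The rate $\tilde k$ in equation \eqref{e:diff} for $D=\phi-\phi'$ is an average of $g\cosh$ over the interval between $\phi$ and $\phi'$.
Hence $\tilde k\geq k$ on $[\tau,T]$, and $|D_T|\leq Q^k_{\tau,T}\,p_\tau|D_0|$ pointwise.
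The kernel $Q^k_{\tau,T}\,p_\tau$ has row sums at most $1$, so $D_T^2\leq Q^k_{\tau,T}\,p_\tau(D_0^2)$ by Cauchy--Schwarz.
Summing over the sites and taking expectations,
\begin{equation}\label{e:contr}
\E\|D_T\|^2\leq(1-\kappa)\|D_0\|^2 .
\end{equation}

To bound $\kappa$ from below, we estimate the mean of $\eta=Z-\psi$ from both sides.
Let $m=\E\psi_\tau$, so that $\E Z_t=m$ for all $t\geq\tau$.
Lemma~\ref{lem:tangent} with $f=0$ and $h=m-1$ gives $\E\psi_T\leq m-K(\lambda\tau,m-1)$.
By Proposition~\ref{prop:down}, \eqref{e:concave} and Lemma~\ref{lem:chaos}(ii), there is thus $c_1=c_1(b)\in(0,1)$ such that
\begin{equation}\label{e:lower}
\E\eta_T\geq K(\lambda\tau,-\ell(\tau)-C)\geq c_1 .
\end{equation}

On the other hand, $\eta_\tau=0$ and $(\partial_t+A)\eta=k$. For any constant $a>0$, therefore
\begin{equation}
(\partial_t+A+k)(\eta-a)=k(1+\eta-a)\leq ke^{\eta-a}=\tfrac g2e^{Z-a}.
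\end{equation}
Apply \eqref{e:Duhamel} to $\eta-a$ and take expectations. Since $\E e^{Z_t}\leq e^{\sigma(T)/2}$ by Lemma~\ref{lem:Herbst} and $m\leq0$, we get
\begin{equation}\label{e:upper}
\E\eta_T\leq a\kappa+\tfrac12e^{-a}\,gTe^{\sigma(T)/2}.
\end{equation}
Recall that $T\leq2\lambda\tau$, $1\leq\tau\leq N^2$ and $g\tau^{1+b^2}\leq1$.
By \eqref{e:sigma}, $gTe^{\sigma(T)/2}\leq e^{C_1\lambda}$ for some $C_1=C_1(b)>0$.
With $a=C_1\lambda+\log(1/c_1)$, the bounds \eqref{e:lower} and \eqref{e:upper} give
\begin{equation}
\kappa\geq\frac{c_1}{2a}\geq\frac c\lambda .
\end{equation}
Together with \eqref{e:contr}, this completes the proof.
\end{proof}

\section{Killing by the free field in the full subcritical range}
\label{sec:L1}

It remains to prove \eqref{e:nondeg} for $b^2\in[1/2,1)$. This section is not needed for $b^2<1/2$.
The statement is a uniform version of Kahane's non-degeneracy of subcritical chaos \cite{Kahane}.
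We prove it by the truncated second moment method of \cite{Ber}.

\begin{proof}[Proof of \eqref{e:nondeg} for $b^2<1$]
Fix $\alpha>0$ with $(1+2\alpha)b^2<1$. For $0\leq r\leq s\leq t$, let
\begin{equation}
Y_{s,r}=(p_rX_{s-r})(B_{t-s}),\qquad v_{s,r}=\var Y_{s,r}=\sigma(s)-\sigma(r).
\end{equation}
Thus $Y_{s,r}$ is the part of $Y_s$ generated by the noise up to time $s-r$.
For fixed $s$, as $r$ decreases, it is a Brownian motion evaluated at time $v_{s,r}$. Define
\begin{equation}
\cG_s=\big\{Y_{s,r}\leq1+(1+\alpha)v_{s,r}\text{ for all }r\in[0,s]\big\},\qquad
\tilde M=\frac2t\int_{t/2}^te^{Y_s-\sigma(s)/2}\,1_{\cG_s}\,ds\leq M .
\end{equation}
Under the measure with density $e^{Y_s-\sigma(s)/2}$, this Brownian motion acquires drift $1$.
A driftless Brownian motion ever crosses the line $v\mapsto1+\alpha v$ with probability $e^{-2\alpha}$.
Hence $\E\tilde M\geq1-e^{-2\alpha}$.

For the second moment, let $t/2\leq s<s'\leq t$, and put $r=s'-s\leq s$ and $v=v_{s,r}$.
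The variable $Y'=Y_s-Y_{s,r}$ has variance $\sigma(r)$, and the inequality $1_{\cG_s}\leq e^{1+(1+\alpha)v-Y_{s,r}}$ gives
\begin{equation}
e^{Y_s-\sigma(s)/2}\,1_{\cG_s}\leq e^{1+(\frac12+\alpha)v}\,e^{Y'-\sigma(r)/2}.
\end{equation}
By \eqref{e:sigma}, we have $v\leq2b^2\log(t/r)+C$ and
$\cov(Y',Y_{s'})\leq4b^2\int_r^{3r}p_u(0,0)\,du\leq C$. Therefore
\begin{equation}
\E\Big[e^{Y_s-\sigma(s)/2}\,1_{\cG_s}\;e^{Y_{s'}-\sigma(s')/2}\Big]\lesssim\Big(\frac t{s'-s}\Big)^{(1+2\alpha)b^2}.
\end{equation}
The exponent is less than $1$, so $\E\tilde M^2\lesssim1$. The Paley--Zygmund inequality for $\tilde M$ now implies \eqref{e:nondeg}.
\end{proof}

\appendix
\section{Heat kernel estimates}
\label{app:heat}

We verify the asymptotics in \eqref{e:sigma}.
The Fourier coefficients of $p_u$ are positive, so $p_u(x,y)\leq p_u(0,0)$. Moreover,
\begin{equation}
p_u(0,0)=q_u^2,\qquad q_u=\frac1N\sum_{j=0}^{N-1}e^{-u(1-\cos(2\pi j/N))/\pi}.
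\end{equation}
This is a Riemann sum for a periodic function of total variation at most $2$.
Comparing it with the integral, and evaluating the integral by Laplace's method,
\begin{equation}
q_u=\frac1{2\pi}\int_{-\pi}^\pi e^{-u(1-\cos\theta)/\pi}\,d\theta+O\Big(\frac1N\Big)
=\frac1{\sqrt{2(1+u)}}+O\Big(\frac1{(1+u)^{3/2}}+\frac1N\Big).
\end{equation}
Hence
\begin{equation}
p_u(0,0)=\frac1{2(1+u)}+O\Big(\frac1{(1+u)^2}+\frac1{N\sqrt{1+u}}+\frac1{N^2}\Big).
\end{equation}
Integrating over $u\in[0,2t]$ and using $\sqrt t/N\leq1+t/N^2$ gives \eqref{e:sigma}.

\section*{AI statement}

This paper was written by an AI system.

\end{document}
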